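\documentclass[a4paper,12pt]{amsart}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\sz{\langle}{\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ze}{\zeta}
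\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Minors of Fourier matrices over finite fields]{Minors of Fourier matrices of prime order\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the complex numbers, the Fourier matrix of prime order $p$ has no zero minor. We prove that the smallest finite field over which this remains true has $e^{\Theta(p)}$ elements. For every prime $q\equiv 1\bmod p$, we show that Tao's uncertainty principle for $\ZZ_p$ fails over $\FF_q$ by at least $\lfloor cp/\log q\rfloor$, where $c>0$ is absolute.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $p$ be a prime, let $\omega=e^{-2\pi i/p}$, and let $\mc F_p=(\omega^{ij})_{0\le i,j\le p-1}$ be the \emph{Fourier matrix} of order $p$. We start from a classical theorem of Chebotar\"ev, see \cite{SL96}.

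\begin{thm}\label{thm:cheb}
Every square submatrix of $\mc F_p$ is invertible.
\end{thm}

An equivalent statement is the uncertainty principle of Tao \cite{Tao05}: every $f\neq0$ satisfies
\begin{equation}\label{eq:UP}
\abs{\supp f}+\abs{\supp \widehat f\,}\ge p+1,\qquad\text{where } \widehat f=\mc F_pf.
\end{equation}
Both statements make sense over any field containing a primitive $p$-th root of unity, and they remain equivalent there \cite{EKL17}. In characteristic $q\neq p$ the smallest such field has $q^{\ord_p(q)}$ elements. Following Caragea, Lee, Malikiosis and Pfander \cite{CLMP25}, we say that $\mc F_p$ has the \emph{$q$-Chebotar\"ev property} if none of its minors vanishes in this field.

This property is the hypothesis under which \cite{CLMP25,EK25,Lo25} show that the complex Fourier matrix of order $pq$ has no zero principal minor. It also governs uncertainty principles for the number theoretic transform \cite{MR26}. For a given $p$ it fails for only finitely many $q$. The known sufficient conditions, however, require $q$ to be very large, whereas the applications call for $q$ of polynomial size. This paper is about the following question.

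\begin{ques}\label{ques:size}
How large must a finite field be for all minors of $\mc F_p$ to be non-zero in it?
\end{ques}

Our main result answers it up to the constant in the exponent.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for every prime $p$.
\begin{enumerate}
\item If $\mc F_p$ has the $q$-Chebotar\"ev property, then $q^{\ord_p(q)}\ge e^{cp}$.
\item $\mc F_p$ has the $q$-Chebotar\"ev property for all but a proportion $O(1/p)$ of the primes $q\equiv1\bmod p$ with $q\le p^54^p$.
\end{enumerate}
In particular, the smallest finite field over which Theorem \ref{thm:cheb} holds has $e^{\Theta(p)}$ elements.
\end{thm}

The substance is in part (1), as part (2) is a routine count. In \cite[Section 5]{CLMP25} the authors ask for which pairs of primes one of the two Fourier matrices has no zero minor modulo the other prime. They suspect that for each $p\ge11$ there is a $q$ for which neither does. For large $p$ we obtain exponentially many such $q$.

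\begin{cor}\label{cor:pairs}
Let $c$ be as in Theorem \ref{thm:main}, and let $p,q$ be primes with $q>2p^2$ and $q^{\ord_p(q)}<e^{cp}$. Then $\mc F_p$ does not have the $q$-Chebotar\"ev property, and $\mc F_q$ does not have the $p$-Chebotar\"ev property. For every sufficiently large $p$ there are at least $e^{cp/2}$ such primes $q$.
\end{cor}

Our second result shows how badly \eqref{eq:UP} fails over prime fields below the exponential threshold. For a primitive $p$-th root of unity $\ze$ in characteristic $q$ and a set $K\subseteq\ZZ_p$, write
\begin{equation}\label{eq:PK}
P_K(X)=\prod_{a\in K}(1-\ze^aX)=\sum_{j\ge0}s_j(K)X^j .
\end{equation}
These polynomials are the $2^p$ divisors of $1-X^p$ with constant term $1$.

\begin{thm}\label{thm:gap}
There is an absolute constant $c>0$ with the following property. Let $p$ and $q\equiv1\bmod p$ be primes, and let $t$ be an integer with $1\le t\le cp/\log q$. If $K$ is a uniformly random subset of $\ZZ_p$, then
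\begin{equation}\label{eq:equi}
\Big|\,\PP\big(s_{6t+1}(K)=b_1,\dotsc,s_{7t}(K)=b_t\big)-q^{-t}\Big|\le q^{-2t}
\quad\text{for all } b_1,\dotsc,b_t\in\FF_q.
\end{equation}
Moreover, there is a non-zero $f:\ZZ_p\to\FF_q$ with
\[
\abs{\supp f}+\abs{\supp\widehat f\,}\le p+1-t.
\]
\end{thm}

For each $q$, the range of $t$ in \eqref{eq:equi} is optimal up to the value of $c$, because \eqref{eq:equi} forces $q^t\le2^p$. When $q$ is polynomial in $p$, the bound \eqref{eq:UP} is missed by at least a constant times $p/\log p$.

The lower bounds in both theorems come from one estimate for cyclic codes. For $x\in\FF_q$, let $\sz{x}$ be the distance from $x/q$ to the nearest integer. For $w\in\FF_q^{\ZZ_p}$, put $\norm{w}=(\sum_a\sz{w_a}^2)^{1/2}$. A \emph{cyclic code} is a subspace of $\FF_q^{\ZZ_p}$ invariant under cyclic shifts. We call it \emph{zero-sum} if the coordinates of each of its words add up to $0$.

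\begin{thm}\label{thm:weights}
For every $\eta\in(0,1)$ there is an $\eps\in(0,1)$ with the following property. If $p,q$ are distinct primes with $q\ge1/\eps$, and $\mc C\subseteq\FF_q^{\ZZ_p}$ is a zero-sum cyclic code with $\abs{\mc C}\le e^{\eps p}$, then
\[
\sum_{w\in\mc C}e^{-\norm{w}^2}\le\abs{\mc C}^{\eta}.
\]
\end{thm}

Two limitations should be kept in mind. First, Theorem \ref{thm:main} bounds the size of the field, so it forces the characteristic to be exponential only when $\ord_p(q)$ is bounded. Second, our zero minors need not be principal. They show where the approach through the $q$-Chebotar\"ev property stops, but they do not decide whether all principal minors of the complex Fourier matrix of order $pq$ are non-zero.

\section{Related literature}

Zhang \cite{Zh19} proved the $q$-Chebotar\"ev property for primitive roots $q$ modulo $p$ above an explicit bound. Primitivity was removed in \cite[Theorem 4.2]{CLMP25}, and by Emmrich and Kunis \cite{EK25}, who also improved the bound. Loukaki \cite{Lo25} connected the property with the conjecture that Fourier matrices of square-free order have no zero principal minors. That conjecture has now been disproved at order $210$, and it remains open for two and three prime factors \cite{CLMP26}.

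For $q\equiv1\bmod p$, Malavolta and Rosen \cite{MR26} obtain \eqref{eq:UP} once $q$ exceeds roughly $p^{p^2}$. For polynomial $q$ they prove an estimate for a fixed integer vector, averaged over $q$. Theorem \ref{thm:gap} shows that \eqref{eq:UP} itself is false in that range. Our proof of Theorem \ref{thm:main}(2) counts prime divisors of norms, as in \cite{MR26} and \cite[Proposition 5.5]{CLMP25}.

On the negative side, \cite[Theorem 4.6]{CLMP25} finds a bad characteristic for each $p\ge7$ by means of Gauss sums. Evra, Kowalski and Lubotzky \cite{EKL17} and Borello and Sol\'e \cite{BS22} study uncertainty principles over a fixed finite field. We know of no superpolynomial lower bound stated for Question \ref{ques:size}, although one can be extracted from Konyagin's estimate for Gauss sums \cite{Ko92}. That estimate makes $s_1(K)$ equidistributed in a prime field $\FF_q$ when $p\ge(\log q)^{2+o(1)}$, which gives the bound $\exp(p^{1/2-o(1)})$ for prime fields.

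Counting sums of $O(\log q)$ consecutive powers modulo $q$ is tied to Lehmer's problem, as Breuillard and Varj\'u showed \cite{BV19}. We do not prove that $s_1(K)$ is equidistributed when $p$ is of order $\log q$. Instead, Theorem \ref{thm:weights} shows that power sums over $K$ have almost full entropy. This is enough to solve certain \emph{non-linear} equations in the power sums, and we choose minors whose vanishing is such an equation.

The one deep input is the covering radius bound of Regev and Stephens-Davidowitz \cite{RS24}, combined with the solution of the slicing problem by Klartag and Lehec \cite{KL25}, which builds on work of Guan. The decoding step in Lemma \ref{lem:scales} borrows an idea from the count sketch of Charikar, Chen and Farach-Colton \cite{CCF04}. In Section \ref{sec:proofs} we use Kloosterman's fourth moment argument \cite{Kl26} and, as in Hayes \cite{Ha65}, characters of the group of truncated power series.

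\section{Background}

This section gives a criterion for a minor to vanish and translates cyclic codes into lattices.

\begin{notation}
Throughout, $p$ and $q$ are distinct primes, $\ze$ is a primitive $p$-th root of unity in characteristic $q$, and $\FF=\FF_q(\ze)$. The Fourier matrix over $\FF$ is $(\ze^{ij})$. Another choice of $\ze$ only permutes its rows. We write $\psi(x)=e^{2\pi ix/q}$ for $x\in\FF_q$. Logarithms are natural.
\end{notation}

\subsection{Fourier minors}

\begin{lemma}\label{lem:twozeros}
Let $K\subseteq\ZZ_p$ have $m\le p-2$ elements, and let $\alpha\in\FF$. Suppose that at least two of the coefficients of $1,X,\dotsc,X^{m+1}$ in $(1+\alpha X)P_K(X)$ are zero. Then $\mc F_p$ does not have the $q$-Chebotar\"ev property.
\end{lemma}

\begin{proof}
The polynomial is non-zero, and its exponents lie in a set $J\subseteq\{0,\dotsc,p-1\}$ of size $m$. It vanishes at $\ze^{-a}$ for every $a\in K$. Its coefficient vector is therefore in the kernel of the square matrix $(\ze^{ij})_{i\in-K,\,j\in J}$.
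\end{proof}

This already disposes of small characteristics.

\begin{prop}\label{prop:smallchar}
If $p>2q^2$, then $\mc F_p$ does not have the $q$-Chebotar\"ev property.
\end{prop}

\begin{proof}
Let $K$ be the set of non-zero squares in $\ZZ_p$, so that $m=(p-1)/2\ge q^2$. Since $q^2K=K$, the coefficients $s_j=s_j(K)$ are fixed by $x\mapsto x^{q^2}$ and hence lie in $\FF_{q^2}$. If one of $s_0,\dotsc,s_m$ is zero, apply Lemma \ref{lem:twozeros} with $\alpha=0$. Otherwise two of the $m$ ratios $-s_j/s_{j-1}\in\FF_{q^2}^*$, $1\le j\le m$, coincide. Apply the lemma with $\alpha$ equal to their common value.
\end{proof}

\subsection{Basic facts on cyclic codes and lattices}

The function $\norm{\cdot}$ on $\FF_q^{\ZZ_p}$ satisfies the triangle inequality. It is invariant under $w\mapsto-w$ and under permutations of the coordinates. For odd $q$, each $w$ has a unique \emph{lift} $\tilde w\in(\frac1q\ZZ)^p\cap(-\frac12,\frac12)^p$ with $q\tilde w\equiv w\bmod q$, and $\norm{w}$ is the Euclidean length of $\tilde w$. For a cyclic code $\mc C$ we set
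\[
\mc B_{\mc C}(R)=\{w\in\mc C:\norm{w}\le R\},\qquad N_{\mc C}(R)=\abs{\mc B_{\mc C}(R)}.
\]

The \emph{spectrum} of $\mc C$ is the set $\Omega=\bigcup_{w\in\mc C}\supp\widehat w\subseteq\ZZ_p$. As an ideal of $\FF_q[X]/(X^p-1)$, the code is generated by a divisor of $X^p-1$, and $\Omega$ consists of those $j$ for which $\ze^j$ is not a root of this divisor. Hence $\dim\mc C=\abs{\Omega}$. The code is zero-sum exactly when $0\notin\Omega$, and the spectrum of a sum of codes is the union of their spectra. For $g\in\ZZ_p^*$ define $(\sigma_gw)_a=w_{ga}$. Then $\sigma_g\mc C$ is a cyclic code with spectrum $g\Omega$.

The determinant of a Euclidean lattice is its covolume in its own span, with $\det\{0\}=1$.

\begin{defn}
A lattice $\Lambda$ is \emph{stable} if $\det\Lambda=1$ and $\det\Gamma\ge1$ for every sublattice $\Gamma\subseteq\Lambda$.
\end{defn}

\begin{thm}[{\cite{RS24,KL25}}]\label{thm:covering}
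There is an absolute constant $C_0$ such that, for every stable lattice $\Lambda\subset\RR^n$ of rank $n$, each point of $\RR^n$ is within distance $C_0\sqrt n$ of $\Lambda$.
\end{thm}

Indeed, \cite[Section 6]{RS24} bounds this distance by a constant times $L_n\sqrt n$, where $L_n$ is the largest isotropic constant of a symmetric convex body in $\RR^n$, and \cite{KL25} shows that $L_n$ is bounded.

\begin{prop}\label{prop:lattice}
There is an absolute constant $C_1>0$ with the following property. Let $q$ be odd, $n=p-1$ and $A>0$. Every zero-sum cyclic code $\mc D$ with $\abs{\mc D}\le e^{An}$ satisfies
\[
N_{\mc D}\big(e^{-A}\sqrt n\big)\le e^{C_1n}.
\]
\end{prop}

\begin{proof}
Let $\Lambda_0=\{x/q:x\in\ZZ^p,\ x\bmod q\in\mc D\}$, so that $\Lambda_0/\ZZ^p\cong\mc D$. Let $\Pi$ be the orthogonal projection onto the hyperplane perpendicular to $\mathbf 1=(1,\dotsc,1)$, and put $\Lambda=\Pi\Lambda_0$. Since $p\ne q$, the only constant word of $\mc D$ is zero, and so $\Lambda_0\cap\RR\mathbf 1=\ZZ\mathbf 1$. Thus $\Pi$ induces an isomorphism $\Lambda_0/\ZZ^p\to\Lambda/\Pi\ZZ^p$. In particular, the points $\Pi\tilde w$, $w\in\mc D$, are distinct. As $\det\Pi\ZZ^p=p^{-1/2}$ and $p\le2^n$, we also have
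\begin{equation}\label{eq:lambda}
\lambda:=(\det\Lambda)^{1/n}=\big(\sqrt p\,\abs{\mc D}\big)^{-1/n}\ge e^{-A}/2.
\end{equation}

Next we show that $\lambda^{-1}\Lambda$ is stable, by the usual argument with the canonical filtration \cite{Gr84}. A lattice has finitely many sublattices of bounded determinant. So $(\det\Gamma)^{1/\rank\Gamma}$ attains a minimum $\mu$ over the non-zero sublattices $\Gamma\subseteq\Lambda$. All sublattices of $\mu^{-1}\Lambda$ have determinant at least $1$. By the inequality
\[
\det(\Gamma+\Gamma')\det(\Gamma\cap\Gamma')\le\det\Gamma\,\det\Gamma',
\]
those of determinant exactly $1$ are closed under sums. Their sum $\Gamma_0$ is therefore a non-zero sublattice of determinant $1$, preserved by every isometry of $\mu^{-1}\Lambda$. The cyclic shift is such an isometry, and its characteristic polynomial $1+X+\dotsb+X^{p-1}$ is irreducible over $\QQ$. Hence $\Gamma_0$ has rank $n$, and $1\le\det(\mu^{-1}\Lambda)\le\det\Gamma_0=1$. This gives $\mu=\lambda$ and proves stability.

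By \eqref{eq:lambda}, the words in $\mc B_{\mc D}(e^{-A}\sqrt n)$ give distinct points $\lambda^{-1}\Pi\tilde w$ of length at most $2\sqrt n$ in this stable lattice. Their Voronoi cells have volume $1$ and disjoint interiors. By Theorem \ref{thm:covering} they lie in a ball of radius $(2+C_0)\sqrt n$, whose volume is at most $(\sqrt{2\pi e}\,(2+C_0))^n$.
\end{proof}

\section{Counting short words in cyclic codes}

Proposition \ref{prop:lattice} says nothing about a code with fewer than $e^{C_1n}$ words. To use it for a small code, we add up many Galois conjugates of that code.

\begin{lemma}\label{lem:galois}
For every $\eta\in(0,1)$ there are $\delta\in(0,1)$ and $q_0$ with the following property. If $q\ge q_0$ and $\mc C$ is a zero-sum cyclic code with $0<L:=\log\abs{\mc C}\le p-1$, then
\[
N_{\mc C}\big(\delta\sqrt L\big)\le\abs{\mc C}^\eta.
\]
\end{lemma}

\begin{proof}
Put $n=p-1$ and
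\[
A=\frac{4(C_1+1)}{\eta},\qquad \delta=\frac{e^{-A}}{\sqrt{2A}},\qquad q_0=e^{2A/\eta},\qquad M=\Big\lfloor\frac{An}{L}\Big\rfloor .
\]
Then $q$ is odd and $An/2\le ML\le An$. Let $\Omega\subseteq\ZZ_p^*$ be the spectrum of $\mc C$, and let $d=\abs{\Omega}=L/\log q$.

For independent uniform $g,g'\in\ZZ_p^*$, the expected size of $g\Omega\cap g'\Omega$ is $d^2/n$. We can thus choose $g_1,\dotsc,g_M\in\ZZ_p^*$ with $\sum_{i<j}\abs{g_i\Omega\cap g_j\Omega}\le M^2d^2/n$. The zero-sum cyclic code $\mc D=\sum_i\sigma_{g_i}\mc C$ then has dimension
\[
\abs{g_1\Omega\cup\dotsb\cup g_M\Omega}\ge Md-M^2d^2/n.
\]
It is the image of the linear map
\[
\Theta:\mc C^M\to\mc D,\qquad (w^{(1)},\dotsc,w^{(M)})\mapsto\sum_{i=1}^M\sigma_{g_i}w^{(i)}.
\]
Consequently $\abs{\mc D}\le e^{ML}\le e^{An}$, and
\begin{equation}\label{eq:kernel}
\log\abs{\ker\Theta}\le\frac{M^2d^2\log q}{n}=\frac{(ML)^2}{n\log q}\le\frac{A}{\log q}\,ML\le\frac{\eta ML}{2}.
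\end{equation}

Now draw $w^{(1)},\dotsc,w^{(M)}$ independently and uniformly from $\mc B_{\mc C}(\delta\sqrt L)$. This set is symmetric, so the lifts of the words $\sigma_{g_i}w^{(i)}$ are independent random vectors of mean zero. The Euclidean length of their sum is at least $\norm{\Theta(w^{(1)},\dotsc,w^{(M)})}$. Hence
\[
\EE\,\norm{\Theta(w^{(1)},\dotsc,w^{(M)})}^2\le M\delta^2L\le\tfrac12e^{-2A}n .
\]
By Markov's inequality, $\Theta$ maps at least half of these tuples into $\mc B_{\mc D}(e^{-A}\sqrt n)$. Proposition \ref{prop:lattice} and \eqref{eq:kernel} give
\[
N_{\mc C}\big(\delta\sqrt L\big)^M\le2e^{C_1n}e^{\eta ML/2}\le e^{\eta ML},
\]
where we used $2e^{C_1n}\le e^{(C_1+1)n}=e^{\eta An/4}\le e^{\eta ML/2}$. It remains to take $M$-th roots.
\end{proof}

We need the same bound at radius $\sqrt L$. The next lemma shows that a code of low rate grows very little between the two radii. Any such growth can be reproduced at many larger radii, and the total growth is at most $\abs{\mc C}$.

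\begin{lemma}\label{lem:scales}
For all $\eta,\delta\in(0,1)$ there is an $\eps_0>0$ with the following property. If $p$ is odd, $\mc C$ is a cyclic code, and $0<R\le\sqrt{\eps_0p}$, then
\[
N_{\mc C}(R)\le2\abs{\mc C}^\eta N_{\mc C}(\delta R).
\]
\end{lemma}

\begin{proof}
Let $\mc S$ be a maximal subset of $\mc B_{\mc C}(R)$ such that $\norm{w-w'}>\delta R$ for all distinct $w,w'\in\mc S$. By maximality $N_{\mc C}(R)\le\abs{\mc S}N_{\mc C}(\delta R)$, so it suffices to prove $\abs{\mc S}\le2\abs{\mc C}^\eta$.

We claim that for every $D\ge0$ there are $D',\eps'>0$, depending only on $D$ and $\delta$, such that
\begin{equation}\label{eq:step}
N_{\mc C}(D'R)\ge\tfrac12\abs{\mc S}\,N_{\mc C}(DR)\qquad\text{whenever } R^2\le\eps'p.
\end{equation}
Granting this, apply it $J=\lceil1/\eta\rceil$ times in succession, starting from $D=0$. Let $\eps_0$ be the least of the $J$ values of $\eps'$. We get $\abs{\mc C}\ge(\abs{\mc S}/2)^J$, which proves the lemma.

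To prove \eqref{eq:step}, set
\[
B=\Big\lceil\frac{4D+8}{\delta}\Big\rceil,\quad \gamma=\frac1{16B},\quad \kappa=\frac{(D+B)^2+1}{\gamma^2},\quad D'=D+B+2,\quad \eps'=\frac{\delta^2}{20\kappa^2}.
\]
Write $(T^iw)_a=w_{a-i}$. For $i,j\in\ZZ_p$ consider the map
\begin{equation}\label{eq:encode}
\mc B_{\mc C}(DR)\times\mc S\to\mc B_{\mc C}(D'R),\qquad (z,w)\mapsto y=z+Bw+T^iw+T^jw.
\end{equation}
We will choose $i,j$ so that it is injective on at least half of its domain. The two shifted copies will determine $w$ coarsely, and the dilated copy will then determine it exactly.

\smallskip
\emph{Choice of the shifts.} Given a pair $(z,w)$, let $u=z+Bw$ and
\[
E=\{a\in\ZZ_p:\sz{u_a}>\gamma\text{ or }\sz{w_a}>\gamma\}.
\]
Since $\norm{u}\le(D+B)R$ and $\norm{w}\le R$, we have $\abs{E}\le\kappa R^2$. Call an index $a$ \emph{crowded} for this pair if at least two entries of the list
\begin{equation}\label{eq:list}
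a,\qquad a+i,\qquad a+i-j,\qquad a+j,\qquad a+j-i
\end{equation}
belong to $E$. As $p$ is odd, these five linear forms in $(a,i,j)$ are pairwise linearly independent over $\ZZ_p$. For uniformly random $i,j$, the expected number of crowded indices is therefore at most
\[
10\,p\,(\abs{E}/p)^2\le10\kappa^2R^4/p\le\tfrac12\delta^2R^2 .
\]
Call the pair \emph{good} if it has at most $\delta^2R^2$ crowded indices. Each pair is good with probability at least $1/2$. We fix $i,j$ for which at least half of all pairs are good.

\smallskip
\emph{Coarse decoding.} By \eqref{eq:encode},
\begin{equation}\label{eq:twolooks}
y_{a+i}=w_a+u_{a+i}+w_{a+i-j},\qquad y_{a+j}=w_a+u_{a+j}+w_{a+j-i}.
\end{equation}
Define $y^*_a=y_{a+i}$ if $\sz{y_{a+i}}\le\sz{y_{a+j}}$, and $y^*_a=y_{a+j}$ otherwise. The word $y^*$ depends only on $y$. We check that
\begin{equation}\label{eq:coarse}
\sz{y^*_a-w_a}\le4\gamma\qquad\text{if $a$ is not crowded.}
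\end{equation}
If $a\in E$, then the other four entries of \eqref{eq:list} lie outside $E$. Both expressions in \eqref{eq:twolooks} are then within $2\gamma$ of $w_a$. If $a\notin E$, then in at least one of the two expressions all three indices on the right lie outside $E$. In that case $\sz{y^*_a}\le3\gamma$ and $\sz{w_a}\le\gamma$. This proves \eqref{eq:coarse}.

\smallskip
\emph{Exact decoding.} Suppose that two good pairs $(z,w)$ and $(z',w')$ have the same image $y$, and let $v=w-w'$. Then $Bv=z'-z-T^iv-T^jv$, so $\norm{Bv}\le(2D+4)R$. If $a$ is crowded for neither pair, \eqref{eq:coarse} gives $\sz{v_a}\le8\gamma=1/(2B)$, and hence $\sz{Bv_a}=B\sz{v_a}$. There are at most $2\delta^2R^2$ other indices, and each contributes at most $1/4$ to $\norm{v}^2$. Thus
\[
\norm{v}^2\le\frac{(2D+4)^2R^2}{B^2}+\frac{\delta^2R^2}{2}\le\frac34\,\delta^2R^2 .
\]
The separation of $\mc S$ forces $w=w'$, and then $z=z'$. So \eqref{eq:encode} is injective on the good pairs, and \eqref{eq:step} follows.
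\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Take $\delta,q_0$ from Lemma \ref{lem:galois} and then $\eps_0$ from Lemma \ref{lem:scales}, both with $\eta/3$ in place of $\eta$. Let $\eps=\min\{\eps_0,1/q_0,3^{-3/\eta}\}$. The case $\mc C=\{0\}$ is trivial. Otherwise $L=\log\abs{\mc C}$ satisfies $1\le\log q\le L\le\eps p\le p/27$. So $p$ is odd and $L\le p-1$, and the two lemmas give
\[
N_{\mc C}\big(\sqrt L\big)\le2\abs{\mc C}^{2\eta/3}.
\]
The words with $\norm{w}^2>L$ contribute at most $\abs{\mc C}e^{-L}=1$ to the sum in the theorem. The sum is therefore at most $3\abs{\mc C}^{2\eta/3}$, and $3\le q^{\eta/3}\le\abs{\mc C}^{\eta/3}$.
\end{proof}

We will use the theorem in its dual form. For a finite $\FF_q$-vector space $V$ with dual space $V^*$, the \emph{Fourier coefficients} of a function $F:V\to\CC$ are the numbers
\[
F_\ell=\frac1{\abs{V}}\sum_{v\in V}F(v)\,\psi(-\ell(v)),\qquad \ell\in V^*.
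\]

\begin{cor}\label{cor:sums}
Let $\eta,\eps$ be as in Theorem \ref{thm:weights}, and let $q\ge1/\eps$. Let $V=\FF_q[\theta]$ be an $\FF_q$-algebra generated by an element $\theta$ with $1+\theta+\dotsb+\theta^{p-1}=0$, and suppose that $\abs{V}\le e^{\eps p}$. Put $\Sigma_K=\sum_{a\in K}\theta^a$, where $K$ is a uniformly random subset of $\ZZ_p$. Then every $F:V\to\CC$ satisfies
\[
\abs{\EE\,F(\Sigma_K)}\le\abs{V}^\eta\max_{\ell\in V^*}\abs{F_\ell}.
\]
\end{cor}

\begin{proof}
We have $\theta^p=1$, and the powers of $\theta$ span $V$. So $\ell\mapsto w=(\ell(\theta^a))_{a\in\ZZ_p}$ is an isomorphism from $V^*$ onto a zero-sum cyclic code. For such a word,
\[
\abs{\EE\,\psi(\ell(\Sigma_K))}=\prod_{a\in\ZZ_p}\Big|\frac{1+\psi(w_a)}2\Big|=\prod_{a\in\ZZ_p}\cos(\pi\sz{w_a})\le e^{-\norm{w}^2},
\]
since $\cos\pi x\le e^{-x^2}$ on $[0,\frac12]$. Now expand $F=\sum_\ell F_\ell\cdot(\psi\circ\ell)$ and apply Theorem \ref{thm:weights}.
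\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:gap} and consequences}\label{sec:proofs}

It remains to find minors whose vanishing is detected by functions with small Fourier coefficients. For Theorem \ref{thm:main} the relevant set is a conic.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $Q=\abs{\FF}=q^{\ord_p(q)}$, and let $\eps$ correspond to $\eta=1/16$ in Corollary \ref{cor:sums}. Finitely many $p$ can be absorbed by decreasing $c$. It is therefore enough to reach a contradiction when $p$ is large, $Q\le e^{\eps p/2}$, and $\mc F_p$ has the $q$-Chebotar\"ev property. By Proposition \ref{prop:smallchar} we have $q\ge\sqrt{p/2}$, so we may assume $q\ge\max\{1/\eps,4^{16}\}$.

Let $V$ be the $\FF_q$-subalgebra of $\FF\times\FF$ generated by $\theta=(\ze,\ze^{-1})$, and consider the multiplicative group
\[
U=\{(x,y)\in V:xy=1\}.
\]
If $\ze$ and $\ze^{-1}$ are not conjugate over $\FF_q$, then $V=\FF\times\FF$ by the Chinese remainder theorem. We then put $Q_0=Q$, and $\abs{U}=Q_0-1$. If they are conjugate, then $Q=Q_0^2$ for a power $Q_0$ of $q$ with $\ze^{-1}=\ze^{Q_0}$. In this case $V=\{(x,x^{Q_0}):x\in\FF\}$ and $\abs{U}=Q_0+1$. In both cases $q\le\abs{V}=Q_0^2\le e^{\eps p}$.

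We estimate $G(\ell)=\sum_{u\in U}\psi(-\ell(u))$ for $\ell\ne0$. Suppose that
\[
(x,x^{-1})+(y,y^{-1})=(v_1,v_2)\ne(0,0).
\]
Then $v_1=xyv_2$, so $v_2\neq0$, and both $x+y$ and $xy$ are determined. Thus a non-zero element of $V$ has at most two representations as an ordered sum of two elements of $U$. The element $0$ has at most $\abs{U}$. By orthogonality,
\[
\sum_{\ell\in V^*}\abs{G(\ell)}^4=\abs{V}\cdot\#\{(u_1,u_2,u_3,u_4)\in U^4:u_1+u_2=u_3+u_4\}\le3\abs{V}\abs{U}^2.
\]
The group $U$ acts on $V^*$ by $(u\ell)(v)=\ell(uv)$, and $G$ is constant on orbits. For $u\in U\setminus\{1\}$, both coordinates of $u-1$ are non-zero, so $u-1$ is invertible in the finite ring $V$. The action on $V^*\setminus\{0\}$ is therefore free. For $\ell\ne0$ we conclude that $\abs{U}\abs{G(\ell)}^4\le3\abs{V}\abs{U}^2$, whence
\[
\frac{\abs{G(\ell)}}{\abs{U}}\le\Big(\frac{3Q_0^2}{(Q_0-1)^3}\Big)^{1/4}\le2\abs{V}^{-1/8}.
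\]

Apply Corollary \ref{cor:sums} to $F=1_U-\abs{U}/\abs{V}$. Here $F_0=0$ and $F_\ell=G(\ell)/\abs{V}$ for $\ell\ne0$, so
\[
\PP(\Sigma_K\in U)\ge\frac{\abs{U}}{\abs{V}}\big(1-2\abs{V}^{-1/16}\big)\ge\frac{\abs{U}}{2\abs{V}}\ge\frac1{4Q}\ge\frac{e^{-p/2}}4 .
\]
For large $p$ this exceeds $2(p+1)2^{-p}$, which is the probability that $\abs{K}\in\{0,1,p-1,p\}$. Hence there is a set $K$ of size $m$, with $2\le m\le p-2$, such that
\[
\alpha\beta=1,\qquad\text{where }\ \alpha=\sum_{a\in K}\ze^a,\quad\beta=\sum_{a\in K}\ze^{-a}.
\]
From \eqref{eq:PK} we read off $s_0(K)=1$, $s_1(K)=-\alpha$ and $s_{m-1}(K)=-\beta s_m(K)$. In $(1+\alpha X)P_K(X)$, the coefficient of $X$ is thus $s_1(K)+\alpha=0$, and the coefficient of $X^m$ is $s_m(K)(1-\alpha\beta)=0$. Lemma \ref{lem:twozeros} gives the desired contradiction.

\smallskip
(2) If the $q$-Chebotar\"ev property fails, then $q$ divides the norm from $\QQ(\omega)$ to $\QQ$ of some minor of the complex matrix $\mc F_p$. There are at most $4^p$ minors. By Theorem \ref{thm:cheb} and Hadamard's inequality, each norm is a non-zero integer of absolute value at most $p^{p(p-1)/2}$. It thus has fewer than $p^2$ prime divisors exceeding $p$. So the property fails for at most $p^24^p$ primes $q\equiv1\bmod p$.

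Let $x=p^54^p$. Since $p\le\log x$, the Siegel--Walfisz theorem shows that the number of primes $q\equiv1\bmod p$ up to $x$ is $(1+o(1))\,x/(p\log x)$ as $p\to\infty$. This is at least a constant times $p^34^p$, which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
The assertion about $\mc F_p$ is Theorem \ref{thm:main}(1). The assertion about $\mc F_q$ is Proposition \ref{prop:smallchar} with the two primes exchanged. Every prime $q\equiv1\bmod p$ with $2p^2<q<e^{cp}$ satisfies the hypotheses. By the Siegel--Walfisz theorem there are $(1+o(1))\,e^{cp}/(cp^2)$ of these.
\end{proof}

To make many coefficients vanish at once, we replace the conic by a subset of the group of truncated power series.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $\eps$ correspond to $\eta=1/7$ in Corollary \ref{cor:sums}. Put $c=\min\{\eps/7,1/28\}$ and $k=7t$. The assumption $1\le t\le cp/\log q$ gives $q>p\ge1/c$, as well as $k\le p/4$ and $q^k\le e^{\eps p}$.

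The coordinates of $\theta=(\ze,\ze^2,\dotsc,\ze^k)$ are distinct primitive $p$-th roots of unity in $\FF_q$. So $\theta$ generates the algebra $V=\FF_q^k$, and Corollary \ref{cor:sums} applies. Let $\mc G$ be the multiplicative group of elements of $\FF_q[X]/(X^{k+1})$ with constant term $1$. Because $k<q$, the truncated exponential defines a group isomorphism
\[
\mc E:(V,+)\to\mc G,\qquad \mc E(v)=\exp\Big(-\sum_{j=1}^k\frac{v_jX^j}{j}\Big).
\]
It sends $\theta^a$ to $1-\ze^aX$, and hence $\Sigma_K$ to $P_K\bmod X^{k+1}$.

For a non-zero vector $(\lambda_{6t+1},\dotsc,\lambda_{7t})\in\FF_q^t$, define a linear form on $\FF_q[X]/(X^{k+1})$ by
\[
\lambda\Big(\sum_{j=0}^k h_jX^j\Big)=\sum_{j=6t+1}^{7t}\lambda_jh_j,
\]
and let $m$ be the largest index with $\lambda_m\ne0$. Every Fourier coefficient of $F=\psi\circ\lambda\circ\mc E$ has the form
\[
\tau=\frac1{\abs{\mc G}}\sum_{P\in\mc G}\psi(\lambda(P))\chi(P)
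\]
for a character $\chi$ of $\mc G$. Expanding the square, we obtain
\[
\abs{\tau}^2=\frac1{\abs{\mc G}^2}\sum_{H\in\mc G}\chi(H)\sum_{P\in\mc G}\psi\big(\lambda((H-1)P)\big).
\]
Suppose that the lowest non-zero term of $H-1$ is $hX^i$ with $1\le i\le m-1$. Then $\lambda((H-1)P)$ is an affine function of the $k$ free coefficients of $P$, in which the coefficient of $X^{m-i}$ occurs with the factor $\lambda_mh\ne0$. The inner sum therefore vanishes. Only those $H$ with $H\equiv1\bmod X^m$ remain, and they form a proportion $q^{-(m-1)}\le q^{-6t}$ of $\mc G$. Thus $\abs{\tau}\le q^{-3t}$, and Corollary \ref{cor:sums} yields
\[
\Big|\,\EE\,\psi\Big(\sum_{j=6t+1}^{7t}\lambda_js_j(K)\Big)\Big|\le q^{k/7}q^{-3t}=q^{-2t}.
\]
Fourier inversion on $\FF_q^t$ now gives \eqref{eq:equi}.

In particular, $s_{6t+1}(K)=\dotsb=s_{7t}(K)=0$ with probability at least $q^{-t}/2\ge e^{-p/28}/2$. By Hoeffding's inequality, the probability that $\abs{K}\le p/4$ or $K=\ZZ_p$ is at most $2e^{-p/8}$. This is smaller, as $p\ge28$. So these $t$ coefficients vanish for some $K$ with $7t<\abs{K}<p$.

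Let $f:\ZZ_p\to\FF_q$ be the coefficient vector of $P_K$ for this set. Then $f\neq0$ and $\abs{\supp f}\le\abs{K}+1-t$. Moreover $\widehat f(j)=P_K(\ze^j)$ vanishes exactly for $j\in-K$, so $\abs{\supp\widehat f\,}=p-\abs{K}$. Adding the two gives the last assertion.
\end{proof}

When $q$ is a primitive root modulo $p$, the field $\FF$ is automatically of exponential size, and the only lower bound on $q$ proved here is Proposition \ref{prop:smallchar}. We leave the following open.

\begin{ques}
Does the $q$-Chebotar\"ev property of $\mc F_p$ force $q\ge e^{cp}$ for an absolute constant $c>0$, whatever the order of $q$ modulo $p$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BS22} M.~Borello and P.~Sol\'e, \emph{The uncertainty principle over finite fields}, Discrete Math. \textbf{345} (2022), Paper No.~112670.

\bibitem{BV19} E.~Breuillard and P.~P.~Varj\'u, \emph{On the Lehmer conjecture and counting in finite fields}, Discrete Anal. (2019), Paper No.~5.

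\bibitem{CLMP25} A.~Caragea, D.~G.~Lee, R.~D.~Malikiosis and G.~E.~Pfander, \emph{Principal minors of Fourier matrices of square-free order}, Discrete Anal., to appear, arXiv:2505.24326.

\bibitem{CLMP26} A.~Caragea, D.~G.~Lee, R.~D.~Malikiosis and G.~E.~Pfander, \emph{Fourier matrices of square-free order may have singular principal submatrices}, 2026, arXiv:2612.27187.

\bibitem{CCF04} M.~Charikar, K.~Chen and M.~Farach-Colton, \emph{Finding frequent items in data streams}, Theoret. Comput. Sci. \textbf{312} (2004), 3--15.

\bibitem{EK25} T.~Emmrich and S.~Kunis, \emph{Real and finite field versions of Chebotar\"ev's theorem}, 2025, arXiv:2506.02947.

\bibitem{EKL17} S.~Evra, E.~Kowalski and A.~Lubotzky, \emph{Good cyclic codes and the uncertainty principle}, Enseign. Math. \textbf{63} (2017), 305--332.

\bibitem{Gr84} D.~R.~Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. \textbf{59} (1984), 600--634.

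\bibitem{Ha65} D.~R.~Hayes, \emph{The distribution of irreducibles in $\mathrm{GF}[q,x]$}, Trans. Amer. Math. Soc. \textbf{117} (1965), 101--127.

\bibitem{KL25} B.~Klartag and J.~Lehec, \emph{Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. \textbf{35} (2025), 1147--1168.

\bibitem{Kl26} H.~D.~Kloosterman, \emph{On the representation of numbers in the form $ax^2+by^2+cz^2+dt^2$}, Acta Math. \textbf{49} (1926), 407--464.

\bibitem{Ko92} S.~V.~Konyagin, \emph{Estimates for Gaussian sums and Waring's problem modulo a prime}, Trudy Mat. Inst. Steklov. \textbf{198} (1992), 111--124.

\bibitem{Lo25} M.~Loukaki, \emph{Chebotarev's theorem for cyclic groups of order $pq$ and an uncertainty principle}, Bull. Lond. Math. Soc. \textbf{57} (2025), 3841--3856.

\bibitem{MR26} G.~Malavolta and A.~Rosen, \emph{Uncertainty principles for the number theoretic transform}, 2026, arXiv:2606.08662.

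\bibitem{RS24} O.~Regev and N.~Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, Ann. of Math. (2) \textbf{199} (2024), 1--49.

\bibitem{SL96} P.~Stevenhagen and H.~W.~Lenstra, Jr., \emph{Chebotar\"ev and his density theorem}, Math. Intelligencer \textbf{18} (1996), no.~2, 26--37.

\bibitem{Tao05} T.~Tao, \emph{An uncertainty principle for cyclic groups of prime order}, Math. Res. Lett. \textbf{12} (2005), 121--127.

\bibitem{Zh19} G.~Zhang, \emph{On the Chebotar\"ev theorem over finite fields}, Finite Fields Appl. \textbf{56} (2019), 97--108.

\end{thebibliography}

\end{document}
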